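\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\Hol}{\mathcal{H}ol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the loop soup representation\\ of $\zeta$-regularised determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
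Perruchaud and Sauzedde expressed the $\zeta$-regularised determinant of a connection Laplacian, on a compact manifold of dimension $2$ or $3$, through a product of holonomies over a Brownian loop soup. We give a short proof of their theorem in its full generality, including the almost sure convergence of the product and its convergence in every moment. The main difficulty is to control the holonomy of small loops. We do this by testing the heat semigroup against one smooth section, and applying Taylor's formula at order two.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph*{Determinants and Brownian loops}
Let $E$ be a Euclidean or Hermitian vector bundle of rank $n$ over a compact manifold $M$, with a metric connection $\nabla$, and let $m\geq0$ be a mass. The operator $L=\frac12\nabla^*\nabla+m$ has a regularised determinant $\det L=\exp(-\zeta'(0))$ in the sense of Ray and Singer \cite{RaySinger}. In dimensions $2$ and $3$, when there is a mass or a boundary, Perruchaud and Sauzedde \cite{PS} proved that
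\begin{equation}\label{eq:intro}
\det(L)^{-1}=\det(L_{\mathrm{scal}})^{-n}\;\E\Big[\prod_{\ell\in\mathcal L}\tr\Hol(\ell)\Big].
\end{equation}
Here $L_{\mathrm{scal}}$ is the corresponding operator on functions, $\mathcal L$ is a massive Brownian loop soup \cite{LawlerWerner} of intensity $n$, and $\tr\Hol(\ell)$ is the normalised trace of the holonomy along $\ell$. The product has infinitely many factors, and its convergence is part of the result. We give a simpler proof of their main theorem \cite[Theorem 2.1]{PS}, of which \eqref{eq:intro} is a special case.

On graphs, such identities are found in the work of Le Jan \cite{LeJanBook} and of Kassel and L\'evy \cite{KasselLevy}. For scalar Laplacians on surfaces, determinants are related to the mass of Brownian loops in \cite{APPS,Dubedat}. Le Jan \cite{LeJan} treated flat connections on manifolds, for which loops of small diameter do not contribute. When there is curvature they do, and the problem is to show that their contribution converges.

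\paragraph*{The contribution of small loops}
Everything rests on a bound for the non-negative function
\[
\eps(\ell)=1-\re\tr\Hol(\ell),
\]
namely that its mean over Brownian loops of duration $t$ is $O(t^2)$. In \cite[Section 5]{PS} this is deduced from bounds on all moments of the holonomy. These are obtained by comparing stochastic differential equations in charts, using the Burkholder--Davis--Gundy and Gr\"onwall inequalities, exit time estimates, and a bound on the density of the bridge with respect to Brownian motion.

Our argument is as follows. Transport a unit vector along Brownian paths from $x$, and average according to the endpoint. This gives a section $k_t$ whose norm is at most the scalar heat kernel $p_t(x,\cdot)$. The quantity to be bounded is the gap between the squared $L^2$ norms of $p_t(x,\cdot)$ and $k_t$, which is at most $2\sup p_t$ times the gap between their $L^1$ norms. The $L^1$ norm of $k_t$ can be bounded from below by pairing with \emph{any} section of norm at most $1$. We choose a smooth one that does not depend on $t$, and Taylor's formula gives the result.

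The same section $k_t$ yields the Feynman--Kac formula on the diagonal, by Parseval's identity. This removes the need for the continuity of bridge expectations, proved with rough paths in \cite[Appendix A]{PS}. We also use Campbell's formula only for finite intensities, where it is the exponential series, so that \cite[Appendix B]{PS} is not needed either.

\paragraph*{Relation to earlier proofs}
No result of \cite{PS} is used, but several of its ideas are. We keep its overall plan: a Mellin transform, as in \cite{LeJan}, followed by a martingale argument. Cutting a loop at its midpoint, working in a frame that is parallel at the base point, and relating $\eps$ to the squared distance from the holonomy to the identity all appear in \cite[Sections 4 and 5]{PS}. Our test section comes from the usual radial gauge \cite[Proposition 1.18]{BGV}, and the bound $|k_t|\leq p_t$ is the classical semigroup domination \cite{HSU}. What we add is the passage from $L^2$ to $L^1$ and the duality argument above.

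The order $t^2$ can also be read off the heat kernel expansion, once one has computed that its first two diagonal coefficients do not depend on the connection \cite{Gilkey}. Finer stochastic expansions of the holonomy of small bridges are due to Arnaudon and Thalmaier \cite{AT}. We rely on neither. We do not recover the bounds of \cite[Proposition 3.1]{PS} on higher moments of the holonomy of a single loop, which the theorem does not require.

\paragraph*{Outline}
Section \ref{sec:setting} lists the standard facts that we use and states the theorem. Section \ref{sec:zeta} proves the formula for the $\zeta$-functions, and Section \ref{sec:product} deals with the infinite product. Both depend on the estimate for small loops, Proposition \ref{prop:small}, whose proof is in Section \ref{sec:small}.

\section{Setting and statement}\label{sec:setting}

\subsection{Laplacians and their spectra}

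Let $M$ be a compact connected Riemannian manifold of dimension $d$, with a smooth and possibly empty boundary, and let $m\in\mathcal C^\infty(M,\mathbb R_+)$. Let $E$ be a real or complex vector bundle of rank $n$ over $M$, with a smooth metric and a smooth metric connection $\nabla$. As in \cite{PS}, we view $M$ as a domain in a closed connected manifold $\widehat M$, for instance its double, to which the metrics, the bundle and the connection are extended. If $\partial M=\emptyset$ then $\widehat M=M$. We write $\tr=\frac1n\Tr$ for the normalised trace on a fibre.

Let $L=-\frac12\Tr\nabla^2+m$, with Dirichlet boundary conditions. There is an orthonormal basis $(\phi_i)$ of $L^2(M,E)$ made of eigensections of $L$, which are smooth up to the boundary and vanish there, with eigenvalues $0\leq\lambda_i\to\infty$. The function $\zeta(z)=\sum_{\lambda_i>0}\lambda_i^{-z}$, defined for $\re z>d/2$, has a meromorphic continuation that is regular at $0$. See \cite{Gilkey,Greiner} for these facts; the last one serves only to give a meaning to $\zeta'(0)$.

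If $\lambda_i=0$, integration by parts gives $\int_M(\frac12|\nabla\phi_i|^2+m|\phi_i|^2)=0$. Then $\phi_i$ is parallel, so its norm is constant:
\begin{equation}\label{eq:zeromode}
\lambda_i=0\quad\Longrightarrow\quad|\phi_i|^2\equiv1/\vol(M).
\end{equation}
It follows that $\ker L=0$ whenever $m\not\equiv0$ or $\partial M\neq\emptyset$.

Let $\Delta=\operatorname{div}\operatorname{grad}$, and let $p_t(x,y)$ be the heat kernel of $\frac12\Delta$ on $\widehat M$. It is positive and symmetric, with $\int p_t(x,y)\dd y=1$ and $\int p_t(x,y)^2\dd y=p_{2t}(x,x)$. The only heat kernel estimate we need is the standard bound \cite[Chapter 3]{Rosenberg}
\begin{equation}\label{eq:p}
p_t(x,y)\leq C_0\,t^{-d/2},\qquad 0<t\leq1,\quad x,y\in\widehat M.
\end{equation}

\subsection{Bridges, parallel transport and the loop soup}

Under $\Prob_x$, the path $W$ is a Brownian motion in $\widehat M$ started at $x$. Under $\Prob_{t,x,y}$, it is a Brownian bridge from $x$ to $y$ of duration $t$. We write $\Hol(W)$ for the Stratonovich parallel transport along $W$, and $\Hol_r\colon E_{W_0}\to E_{W_r}$ for the transport along $W_{|[0,r]}$. These maps are isometries. They are defined for bridges too, since a bridge is a semimartingale up to its terminal time \cite{Guneysu}. We use the following classical properties, for which we refer to \cite{Emery,Hsu,Norris}.

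\begin{enumerate}
\item[(B1)] The law of $W_{|[0,t]}$ under $\Prob_x$ is $\int p_t(x,y)\,\Prob_{t,x,y}\dd y$. Under $\Prob_{2t,x,x}$, the midpoint $W_t$ has density $p_t(x,y)^2/p_{2t}(x,x)$. Given $W_t=y$, the two halves $W'=(W_r)_{r\leq t}$ and $W''=(W_{2t-r})_{r\leq t}$ are independent with law $\Prob_{t,x,y}$.
\item[(B2)] Parallel transport is multiplicative under concatenation and is inverted by time reversal. In particular, $\Hol(W)=\Hol(W'')^{-1}\Hol(W')$ almost surely under $\Prob_{2t,x,x}$.
\item[(B3)] (It\^o's formula.) For a smooth section $f$ over $\widehat M$, the $E_x$-valued process
\[
\Hol_t^{-1}f(W_t)-\frac12\int_0^t\Hol_r^{-1}(\Tr\nabla^2f)(W_r)\dd r
\]
is a continuous local martingale under $\Prob_x$.
\end{enumerate}

The mass and the boundary enter through the weight
\[
w_t=\mathbf 1_{\{W_r\in M\text{ for all }r\leq t\}}\exp\Big(-\int_0^tm(W_r)\dd r\Big)\in[0,1],
\]
and we set $\E^m_{t,x,y}[F]=\E_{t,x,y}[w_tF]$. The loop measure $\Lambda$, on the space $\mathscr L$ of rooted loops in $M$, is defined by
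\[
\int F\dd\Lambda=\int_0^\infty\!\!\int_M\E^m_{t,x,x}[F(W)]\,\frac{p_t(x,x)}t\dd x\dd t.
\]
As in \cite{PS}, we fix a measurable version of $\Hol$ on $\mathscr L$. The loop soup $\mathcal L$ of intensity $\alpha>0$ is the Poisson process with intensity measure $\alpha\Lambda$, and $\E_\alpha$ is the associated expectation. We denote by $\mathscr L_\delta$ the set of loops of duration at least $\delta$, and set $\mathcal L_\delta=\mathcal L\cap\mathscr L_\delta$.

\subsection{The representation theorem}

Consider two bundles $(E_0,\nabla_0)$ and $(E_1,\nabla_1)$ as above, of ranks $n_0$ and $n_1$. Objects attached to $E_j$ carry the index $j$, and we set
\[
\chi(\ell)=\tr\Hol^{\nabla_1}(\ell)-\tr\Hol^{\nabla_0}(\ell).
\]

\begin{theorem}[Perruchaud--Sauzedde \cite{PS}]\label{th:main}
Let $d\in\{2,3\}$.
\begin{enumerate}
\item[(i)] If $\frac1{n_0}\dim\ker L_0=\frac1{n_1}\dim\ker L_1$, then
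\begin{equation}\label{eq:main1}
\frac{\zeta_1'(0)}{n_1}-\frac{\zeta_0'(0)}{n_0}
=\int_0^\infty\!\!\int_M\E^m_{t,x,x}[\chi(W)]\,\frac{p_t(x,x)}t\dd x\dd t,
\end{equation}
and the integral in $(t,x)$ converges absolutely.
\item[(ii)] If $m\not\equiv0$ or $\partial M\neq\emptyset$, then the hypothesis of (i) holds. Moreover, for every $\alpha>0$, the sets $\mathcal L_\delta$ are almost surely finite, and the limit
\[
\prod_{\ell\in\mathcal L}(1+\chi(\ell))\coloneqq\lim_{\delta\to0}\prod_{\ell\in\mathcal L_\delta}(1+\chi(\ell))
\]
exists almost surely and in $L^q$ for all $1\leq q<\infty$. It satisfies
\begin{equation}\label{eq:main2}
\E_\alpha\Big[\prod_{\ell\in\mathcal L}(1+\chi(\ell))\Big]
=\exp\Big(\frac\alpha{n_1}\zeta_1'(0)-\frac\alpha{n_0}\zeta_0'(0)\Big).
\end{equation}
\end{enumerate}
\end{theorem}

When $E_0$ is the trivial line bundle with its trivial connection, $1+\chi=\tr\Hol^{\nabla_1}$. Taking $\alpha=n_1$ then gives \eqref{eq:intro}.

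\section{Loop representation of the \texorpdfstring{$\zeta$}{zeta}-function}\label{sec:zeta}

This section establishes part (i), assuming the next estimate. Recall that $\eps=1-\re\tr\Hol$ takes values in $[0,2]$.

\begin{prop}\label{prop:small}
In any dimension $d$, there is a constant $C$ such that, for all $x\in M$ and $0<t\leq1$,
\[
p_t(x,x)\,\E^m_{t,x,x}[\eps(W)]\leq C\,t^{2-d/2}.
\]
\end{prop}

Fix $x\in M$ and a unit vector $v\in E_x$. For a smooth section $f$ over $M$, define
\[
S_tf(x)=\E_x\big[w_t\,\Hol_t^{-1}f(W_t)\big]\in E_x,
\qquad
k_t(y)=p_t(x,y)\,\E^m_{t,x,y}\big[\Hol(W)v\big]\in E_y.
\]
Since parallel transport is isometric and $0\leq w_t\leq1$, we have $|S_tf(x)|\leq\|f\|_\infty$ and $|k_t(y)|\leq p_t(x,y)$. Conditioning on $W_t$ gives
\begin{equation}\label{eq:dual}
\langle S_tf(x),v\rangle=\int_M\langle f(y),k_t(y)\rangle\dd y.
\end{equation}
The two identities below are all that we need from stochastic calculus. Their proof does not use Proposition \ref{prop:small}.

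\begin{lemma}\label{le:two}
For all $t>0$,
\begin{equation}\label{eq:square}
\int_M|k_t(y)|^2\dd y=p_{2t}(x,x)\,\E^m_{2t,x,x}\big[\langle\Hol(W)v,v\rangle\big].
\end{equation}
If $f$ is smooth and vanishes on $\partial M$, then
\begin{equation}\label{eq:dynkin}
S_tf(x)=f(x)-\int_0^tS_r(Lf)(x)\dd r.
\end{equation}
\end{lemma}

\begin{proof}
Cut the loop into its halves $W'$ and $W''$. The weight of the loop is the product of their weights, and $\langle\Hol(W)v,v\rangle=\langle\Hol(W')v,\Hol(W'')v\rangle$ by (B2). By (B1), the right-hand side of \eqref{eq:square} is therefore $\int_Mp_t(x,y)^2\,|\E^m_{t,x,y}[\Hol(W)v]|^2\dd y$, as claimed.

Next, extend $f$ smoothly to $\widehat M$, and let $\tau=\inf\{r:W_r\notin M\}$. By (B3) and the product rule,
\[
w_{t\wedge\tau}\Hol_{t\wedge\tau}^{-1}f(W_{t\wedge\tau})+\int_0^{t\wedge\tau}w_r\,\Hol_r^{-1}(Lf)(W_r)\dd r
\]
is a local martingale. It is bounded on bounded time intervals, so its expectation is $f(x)$. As $f(W_\tau)=0$ when $\tau<\infty$, and $w_r=0$ for $r>\tau$, we may replace $t\wedge\tau$ by $t$ in both terms. This gives \eqref{eq:dynkin}.
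\end{proof}

We deduce the diagonal case of the covariant Feynman--Kac formula, for which see \cite{Norris} and \cite[Section 3]{PS}.

\begin{corollary}\label{cor:trace}
For all $t>0$ and $x\in M$,
\begin{equation}\label{eq:trace}
p_t(x,x)\,\E^m_{t,x,x}[\tr\Hol(W)]=\frac1n\sum_ie^{-\lambda_it}|\phi_i(x)|^2.
\end{equation}
\end{corollary}

\begin{proof}
For $f=\phi_i$, equation \eqref{eq:dynkin} is a linear integral equation in $t$, with solution $S_t\phi_i(x)=e^{-\lambda_it}\phi_i(x)$. By \eqref{eq:dual} and Parseval's identity,
\[
\int_M|k_t(y)|^2\dd y=\sum_ie^{-2\lambda_it}\,|\langle\phi_i(x),v\rangle|^2.
\]
Compare with \eqref{eq:square}, average over $v$ in an orthonormal basis of $E_x$, and replace $2t$ by $t$.
\end{proof}

Set $\theta(t)=\sum_{\lambda_i>0}e^{-\lambda_it}$. Integrating \eqref{eq:trace} over $M$ and using \eqref{eq:p}, we get $\theta(t)=O(t^{-d/2})$ for $t\leq1$. For $t\geq1$ we have $\theta(t)\leq e^{-c(t-1)}\theta(1)$, where $c$ is the smallest positive eigenvalue. By Fubini's theorem,
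\begin{equation}\label{eq:mellin}
\Gamma(z)\zeta(z)=\int_0^\infty\theta(t)\,t^{z-1}\dd t,\qquad\re z>d/2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
Let $h(t,x)=p_t(x,x)\,\E^m_{t,x,x}[\chi(W)]$. By \eqref{eq:trace}, $h$ is real, so we may replace $\chi$ by $\re\chi=\eps_0-\eps_1$ in its definition. Proposition \ref{prop:small} then gives $h(t,x)=O(t^{2-d/2})$ for $t\leq1$, uniformly in $x$.

Now write $h$ as the difference of the two sums \eqref{eq:trace}. The terms with eigenvalue zero cancel at every $x$, by \eqref{eq:zeromode} and the hypothesis on the kernels. Hence
\[
\int_Mh(t,x)\dd x=\frac{\theta_1(t)}{n_1}-\frac{\theta_0(t)}{n_0},
\qquad
\int_M|h(t,x)|\dd x\leq\frac{\theta_1(t)}{n_1}+\frac{\theta_0(t)}{n_0},
\]
and the last quantity decays exponentially as $t\to\infty$. The integral
\[
I(z)=\int_0^\infty\!\!\int_Mh(t,x)\,t^{z-1}\dd x\dd t
\]
is thus absolutely convergent and holomorphic in the half-plane $\re z>d/2-2$, which contains $0$ because $d<4$. By \eqref{eq:mellin} and analytic continuation, $\zeta_1(z)/n_1-\zeta_0(z)/n_0=I(z)/\Gamma(z)$ in this half-plane. Since $1/\Gamma(z)=z+O(z^2)$, the derivative at $0$ is $I(0)$, which is \eqref{eq:main1}.
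\end{proof}

\section{Convergence of the product over the loop soup}\label{sec:product}

Assume now that $m\not\equiv0$ or $\partial M\neq\emptyset$. By \eqref{eq:zeromode}, all our operators have trivial kernel, so part (i) applies. Formula \eqref{eq:trace} for the trivial line bundle gives
\[
\Lambda(\mathscr L_\delta)=\int_\delta^\infty\theta_{\mathrm{scal}}(t)\,\frac{\mathrm dt}t<\infty,
\]
so $\mathcal L_\delta$ is almost surely finite. Using Proposition \ref{prop:small} and $d<4$ once more, we find for $j\in\{0,1\}$ that
\begin{equation}\label{eq:integrable}
\int\eps_j\dd\Lambda\leq C\vol(M)\int_0^1t^{1-d/2}\dd t+2\Lambda(\mathscr L_1)<\infty.
\end{equation}
For bounded measurable $F\colon\mathscr L\to\mathbb C$, conditioning on the number of loops in $\mathcal L_\delta$ gives Campbell's formula
\begin{equation}\label{eq:campbell}
\E_\alpha\Big[\prod_{\ell\in\mathcal L_\delta}F(\ell)\Big]
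=e^{-\alpha\Lambda(\mathscr L_\delta)}\sum_{N\geq0}\frac{1}{N!}\Big(\alpha\int_{\mathscr L_\delta}F\dd\Lambda\Big)^N
=\exp\Big(\alpha\int_{\mathscr L_\delta}(F-1)\dd\Lambda\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
Let $Q_\delta=\prod_{\ell\in\mathcal L_\delta}(1+\chi(\ell))$ and $Z_\delta=\E_\alpha[Q_\delta]$. By \eqref{eq:campbell} and part (i),
\[
Z_\delta=\exp\Big(\alpha\int_\delta^\infty\!\!\int_M\frac{h(t,x)}t\dd x\dd t\Big)
\]
is positive and continuous in $\delta$, and it converges as $\delta\to0$ to the right-hand side $Z>0$ of \eqref{eq:main2}. The restrictions of $\mathcal L$ to disjoint ranges of durations are independent. Hence $Q_\delta/Z_\delta$, indexed by $1/\delta$, is a right-continuous martingale of mean $1$.

Let us bound its moments. A complex number $z$ with $|z|\leq1$ satisfies $|1-z|^2\leq2(1-\re z)$. Applied to the two traces, this gives $|\chi|^2\leq4(\eps_0+\eps_1)$, and so
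\[
|1+\chi|^2-1=2(\eps_0-\eps_1)+|\chi|^2\leq6(\eps_0+\eps_1).
\]
Let $N\geq1$ be an integer. We have $|1+\chi|^2\leq9$, and $a^N-1\leq N9^{N-1}\max(a-1,0)$ for $a\in[0,9]$. Taking $F=|1+\chi|^{2N}$ in \eqref{eq:campbell}, we obtain
\[
\sup_{\delta>0}\E_\alpha\big[|Q_\delta|^{2N}\big]\leq\exp\Big(6\alpha N9^{N-1}\int(\eps_0+\eps_1)\dd\Lambda\Big),
\]
which is finite by \eqref{eq:integrable}. Since $Z_\delta$ is bounded away from $0$, the martingale is bounded in every $L^{2N}$. By Doob's theorem it converges almost surely and in every $L^q$, $q<\infty$. The same is then true of $Q_\delta$, and its limit has expectation $Z$.
\end{proof}

\begin{remark}
If $\chi$ is real-valued, for instance if both bundles are real, then $|\chi|\leq\eps_0+\eps_1$. By \eqref{eq:integrable}, $\sum_{\ell\in\mathcal L}|\chi(\ell)|$ has finite expectation, so the product converges absolutely. The failure of absolute convergence discussed in \cite{PS} can therefore come only from the imaginary parts of the traces.
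\end{remark}

\section{Proof of the small loop estimate}\label{sec:small}

It remains to prove Proposition \ref{prop:small}. Since $\eps\geq0$ and $w_t\leq1$, removing the weight can only increase the quantity to be bounded. We may therefore assume that $M=\widehat M$ is closed and that $m=0$.

Choose $\rho>0$ smaller than the injectivity radius, and a smooth function $\psi\colon\mathbb R_+\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[\rho,\infty)$. For $x\in M$ and a unit vector $v\in E_x$, define the section
\[
\sigma(y)=\psi(\dist(x,y))\,\Hol(\gamma_{x,y})\,v,
\]
where $\gamma_{x,y}$ is the minimising geodesic from $x$ to $y$, and $\sigma(y)=0$ if $\dist(x,y)\geq\rho$. It satisfies $|\sigma|\leq1$ everywhere, $|\sigma|=1$ near $x$, and $\sigma(x)=v$. Near $x$ it is parallel along each geodesic issued from $x$, so $\nabla\sigma(x)=0$. Finally, $\sigma(y)$ is jointly smooth in $(x,v,y)$, which ranges over a compact manifold. Thus
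\[
B\coloneqq\sup_{x,v}\|L(L\sigma)\|_\infty<\infty.
\]

\begin{lemma}\label{le:test}
For all $t>0$, we have $1-\re\langle S_t\sigma(x),v\rangle\leq Bt^2/2$.
\end{lemma}

\begin{proof}
There is no boundary, so \eqref{eq:dynkin} applies to both $\sigma$ and $L\sigma$. This yields
\[
S_t\sigma(x)=v-t\,L\sigma(x)+\int_0^t\!\!\int_0^rS_u(L(L\sigma))(x)\dd u\dd r,
\]
where the last term has norm at most $Bt^2/2$. Because the connection is metric,
\[
\re\langle L\sigma,\sigma\rangle=\tfrac12|\nabla\sigma|^2-\tfrac14\Delta|\sigma|^2,
\]
and both terms on the right vanish at $x$. Hence $\re\langle L\sigma(x),v\rangle=0$, and the lemma follows by pairing the first display with $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $0<t\leq1$ and write $p=p_t(x,\cdot)$. We use in turn the identity \eqref{eq:square}, the bounds $|k_t|\leq p\leq C_0t^{-d/2}$, the bound $|\sigma|\leq1$, the identity \eqref{eq:dual}, and Lemma \ref{le:test}:
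\begin{align*}
p_{2t}(x,x)\,\E_{2t,x,x}\big[1-\re\langle\Hol(W)v,v\rangle\big]
&=\int_M\big(p^2-|k_t|^2\big)\\
&\leq2C_0t^{-d/2}\int_M\big(p-|k_t|\big)\\
&\leq2C_0t^{-d/2}\Big(1-\re\int_M\langle\sigma,k_t\rangle\Big)\\
&=2C_0t^{-d/2}\big(1-\re\langle S_t\sigma(x),v\rangle\big)\\
&\leq C_0B\,t^{2-d/2}.
\end{align*}
Averaging over $v$ in an orthonormal basis of $E_x$ turns the left-hand side into $p_{2t}(x,x)\,\E_{2t,x,x}[\eps(W)]$. Replacing $2t$ by $t$ proves the proposition, and with it Theorem \ref{th:main}.
\end{proof}

\end{document}
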